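\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Theoremintro}{Theorem}

\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\newtheorem*{Exampleintro}{Example}

\newcommand{\A}{{\mathbb A}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{Quotient module schemes without descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act faithfully on a normal affine scheme $Y$. Brenner proved that $Y\times\A^m$, with the action given by a linear representation, is the normalized pull-back of its quotient scheme over $Y/G$. He deduced a correspondence between representations and quotient module schemes. We give a short proof, valid in every characteristic, which rests on one determinant and one polynomial identity. It uses no descent theory, no Galois theory and no results on geometric quotients.
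\end{abstract}

\keywords{Linear representation, invariant ring, quotient scheme, module scheme, normalization}

\subjclass[2020]{13A50, 13B22, 14L30}

\maketitle

\section*{Introduction}

Let $K$ be a field and let $G$ be a finite group acting faithfully on a $K$-domain $S$, with invariant ring $R=S^G$. Put $Y=\Spec S$ and $X=\Spec R$. One would like to see the representations of $G$ in objects over $X$. For a linear nonmodular action without reflections, the modules of covariants serve this purpose by a theorem going back to Auslander, see \cite[Chapter 5]{leuschkewiegand}. For a nonmodular reflection group these modules are free and remember only the dimension of the representation.

Brenner \cite{brenner} attaches to a representation $\rho$ of dimension $m$ the $X$-scheme
\[ Z_\rho=(Y\times\A^m)/G \]
instead. His main result is the following (\cite[Theorem 23.4 and Corollary 24.6]{brenner}).

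\begin{Theoremintro}[Brenner]
Suppose that $S$ is normal.
\begin{enumerate}
\item[(A)] The natural morphism $Y\times\A^m\to Y\times_X Z_\rho$ is $G$-equivariant, finite and surjective, and it is the normalization. Over the free locus of $Y$ it is an isomorphism.
\item[(B)] If $G$ has a unique fixed $K$-point on $Y$, then, up to isomorphism, the representations $\rho$ of dimension $m$, the product actions on $Y\times\A^m$ which are linear in the second factor, and the quotient module schemes $Z_\rho\to X$ correspond bijectively to each other.
\end{enumerate}
\end{Theoremintro}

The proof in \cite{brenner}, the only one known to us, has three inputs.
\begin{enumerate}
\item The quotient by a free action is a principal bundle \cite[Proposition 0.9]{GIT}. Actions then translate into descent data \cite[Example 6.2.B]{neron}, and faithfully flat descent gives the isomorphism over the free locus.
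\item The free locus is nonempty. This is obtained from the Galois theory of the quotient fields by spreading out.
\item The points of a quotient are orbits. This gives surjectivity, and hence the irreducibility of the pull-back.
\end{enumerate}

We show that all three can be dispensed with. Near a free point there are \emph{invariant} linear coordinates on $Y\times\A^m$, and in these coordinates the morphism in (A) is the identity (Lemma \ref{coordinates}). The argument takes place in the residue field of a single point. It therefore applies to the generic point, where freeness is just faithfulness. This replaces (1) and (2). In place of (3), we check that every element $z$ in the kernel of the underlying ring homomorphism satisfies $z^{|G|}=0$ (Lemma \ref{nilpotent}). Both steps can be seen in a small case.

\begin{Exampleintro}
Let $\operatorname{char}K\neq2$ and let $G=\Z/(2)$ change the signs of the variables of $S=K[x_1,x_2]$ and of a further variable $W$. Put $B=S[W]^G$. Where $x_1\neq0$, the invariant $x_1W$ can replace the coordinate $W$. The multiplication map $S\otimes_RB\to S[W]$ kills the element $z=x_1\otimes x_2W-x_2\otimes x_1W$ of \cite[Example 23.9]{brenner}. The product of the two conjugates $z$ and $-z$ lies in $1\otimes B$, where the multiplication map is injective. So $z^2=0$.
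\end{Exampleintro}

The ideas behind the two lemmata are classical. The first half of the proof of Lemma \ref{coordinates} is the usual proof of Speiser's lemma \cite{speiser} by independence of characters (see \cite{conrad}), carried out at a point. The second half is the determinant argument for the no-name lemma, see \cite[Proposition 1.1]{endomiyata} and \cite[Lemma 2.1]{domokos}. The closest statements we know are \cite[Corollary 3.4]{domokos}, for linearly reductive groups, and the Galois descent for rings of \cite{chr}. Lemma \ref{nilpotent} uses the resolvent with indeterminate coefficients, as in \cite{noether}; the same device controls base change of invariant rings in \cite{stacks}. Recognizing the normalization as a finite birational morphism, and then restricting to the fiber over a fixed point, is Brenner's plan. Our contribution is the direct route to his theorem which these ideas provide. None of the results just cited is used in the proofs.

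Section \ref{settingsection} fixes the notation and Section \ref{lemmatasection} contains the two lemmata. Part (A) is proved in Section \ref{pullbacksection}. Section \ref{modulesection} describes the module structure on $Z_\rho$, and part (B) is proved in Section \ref{correspondencesection}. There the fixed point need not be unique, and $\rho$ is recovered from the bare $X$-scheme $Z_\rho$. The last two sections are complements. Section \ref{irreduciblesection} treats irreducibility without a smallness assumption, and Section \ref{questionssection} shows that (B) fails without normality.

\section{The setting}
\label{settingsection}

Throughout, $G$ is a group of finite order $n$ acting faithfully by $K$-algebra automorphisms on a $K$-domain $S$. The characteristic is arbitrary and $S$ need not be noetherian. As in the proof of \cite[Theorem 23.4]{brenner}, normal schemes are integral, and the normalization of an irreducible scheme is the normalization of its reduction.

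For a representation $\rho$ of dimension $m$, we write $\A_\rho$ for $\A^m$ with this action. Let $V=V_\rho$ be the dual representation, that is, the space of linear forms on $\A_\rho$, with basis $W_1,\ldots,W_m$. The coordinate ring of $Y\times\A_\rho$ is $S[V]=S[W_1,\ldots,W_m]$. It is graded by the degree in the $W_i$, and $G$ preserves the grading. We set
\[ B^\rho=S[V]^G,\qquad Z_\rho=\Spec B^\rho . \]
Each $a\in S[V]$ is a root of $\prod_{g\in G}(T-ga)$. Hence $S[V]$ is integral over $B^\rho$, and likewise $S$ is integral over $R$. For $0\neq f\in R$, a fraction $a/f^k$ is invariant exactly if $a$ is, so $(S_f)^G=R_f$ and $(S_f[V])^G=B^\rho_f$.

The morphism $Y\times\A_\rho\to Y\times_XZ_\rho$ is given by
\[ \mu:S\otimes_RB^\rho\longrightarrow S[V],\qquad s\otimes b\longmapsto sb . \]
We let $G$ act on the tensor product through the first factor. Then $\mu$ is equivariant.

We call a point $y\in Y$ \emph{free} if the $n$ homomorphisms
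\[ S\longrightarrow\kappa(y),\qquad s\longmapsto(gs)(y)\qquad(g\in G) \]
are distinct. The generic point is free because the action is faithful. In \cite{brenner}, the action on an invariant open subset $Y'$ is called free if $G\times Y'\to Y'\times Y'$ is a closed embedding. All points $y$ of such a subset are free in our sense, since a closed embedding is injective on $\kappa(y)$-valued points.

We also recall Dedekind's lemma: distinct ring homomorphisms $\chi_i$ from $S$ to a field are linearly independent over that field. Indeed, a shortest nontrivial relation $\sum_i c_i\chi_i=0$ has at least two terms, and if $\chi_1(a)\neq\chi_2(a)$, then $\sum_i c_i(\chi_i(a)-\chi_1(a))\chi_i=0$ is a shorter one.

\section{Two lemmata}
\label{lemmatasection}

\begin{Lemma}
\label{coordinates}
Let $y\in Y$ be a free point. Then there are an element $f\in R$ with $f(y)\neq0$ and invariant linear forms $U_1,\ldots,U_m\in(S\otimes_KV)^G$ such that
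\[ S_f[V]=S_f[U_1,\ldots,U_m]\quad\text{and}\quad B^\rho_f=R_f[U_1,\ldots,U_m] \]
are polynomial rings in the $U_i$.
\end{Lemma}

\begin{proof}
The linear forms $\sum_g(gs)(gw)$, with $s\in S$ and $w\in V$, are invariant. Their values at $y$ span $\kappa(y)\otimes_KV$. Indeed, if a linear functional $\lambda$ vanishes on all of these values, then
\[ \sum_{g\in G}\lambda(gw)\cdot(gs)(y)=0\quad\text{for all }s\in S,\ w\in V, \]
and Dedekind's lemma gives $\lambda(w)=0$ for all $w\in V$.

Choose invariant linear forms $U_1,\ldots,U_m$ whose values at $y$ are a basis. Then
\[ U_1\wedge\cdots\wedge U_m=\delta\cdot W_1\wedge\cdots\wedge W_m \]
with $\delta\in S$ and $\delta(y)\neq0$. The left side is invariant, so $g\delta=\det(g|_V)^{-1}\delta$, and $f=\delta^n$ lies in $R$. Over $S_f$, the passage from the $W_i$ to the $U_i$ is an invertible linear change of variables. A polynomial in the $U_i$ is invariant exactly if its coefficients are.
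\end{proof}

\begin{Lemma}
\label{nilpotent}
If $\mu(z)=0$, then $z^n=0$.
\end{Lemma}

\begin{proof}
Write $z=\sum_is_i\otimes b_i$. For indeterminates $T$ and $T_i$, the polynomial $\prod_g\bigl(T-\sum_i(gs_i)T_i\bigr)$ is invariant, so its coefficients lie in $R$. Substituting $1\otimes b_i$ for $T_i$, we see that
\[ P(T)=\prod_{g\in G}(T-gz) \]
has its coefficients in $1\otimes B^\rho$. On this subring $\mu$ is injective, and $\mu$ sends $P$ to $\prod_g(T-g\mu(z))=T^n$. Hence $P=T^n$, and $z^n=P(z)=0$.
\end{proof}

\section{Pull-back}
\label{pullbacksection}

\begin{Theorem}
\label{pullback}
The $G$-equivariant morphism $Y\times\A_\rho\to Y\times_XZ_\rho$ is finite and surjective, and it is an isomorphism over a neighborhood of every free point of $Y$. If $S$ is normal, then it is the normalization.
\end{Theorem}

\begin{proof}
Let $C$ be the image of $\mu$. The ring $S[V]$ is generated over $C$ by the integral elements $W_1,\ldots,W_m$, so it is finite over $C$. Since $C$ is a domain, Lemma \ref{nilpotent} shows that $C$ is the reduction of $S\otimes_RB^\rho$. The morphism is therefore finite, and it is surjective by lying over.

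Let $y$ be free and take $f$ and the $U_i$ from Lemma \ref{coordinates}. After inverting $f$, the map $\mu$ becomes the isomorphism
\[ S_f\otimes_{R_f}R_f[U_1,\ldots,U_m]\longrightarrow S_f[U_1,\ldots,U_m] . \]
Taking for $y$ the generic point, we find that $C$ and $S[V]$ have the same quotient field. If $S$ is normal, then so is $S[V]$, which is thus the normalization of $C$.
\end{proof}

\section{The module structure}
\label{modulesection}

Let $S$ be normal. Part (B) regards $Z_\rho$ as a \emph{module scheme up to normalization} \cite[Definition 12.1]{brenner}. Such an object is an affine $X$-scheme $Z$ which is a module scheme (for instance a vector bundle) over a dense open subset of $X$. Its zero section, negation and scalar multiplication are required to extend over all of $X$, and its addition to a finite birational modification of $Z\times_XZ$. A morphism is \emph{linear} if it respects scalar multiplication and addition. If $S$ is not of finite type over $K$, we read ``finite'' in this definition as ``integral'', which is what \cite[Lemma 8.1]{brenner} provides. Condition (4) of Theorem \ref{correspondence} shows that this reading does not affect the correspondence.

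The existence of this structure (\cite[Theorem 8.3 and Corollary 14.2]{brenner}) follows from the results above as well.

\begin{Corollary}
\label{modulestructure}
For representations $\rho$ and $\sigma$, the natural morphism $Z_{\rho\times\sigma}\to Z_\rho\times_XZ_\sigma$ is the normalization. It is finite if $S$ is of finite type over $K$. Moreover, $Z_\rho$ is a module scheme up to normalization.
\end{Corollary}

\begin{proof}
Consider
\[ Y\times\A_\rho\times\A_\sigma\longrightarrow Y\times_X(Z_\rho\times_XZ_\sigma)\longrightarrow Z_\rho\times_XZ_\sigma . \]
The first arrow is the product over $Y$ of two morphisms from Theorem \ref{pullback}, and the second is a base change of $Y\to X$. So the composite is integral and surjective, and the same follows for $Z_{\rho\times\sigma}\to Z_\rho\times_XZ_\sigma$. In particular, the target is irreducible.

Apply Lemma \ref{coordinates} to $\rho$ and $\sigma$ at the generic point, obtaining coordinates $U_i$ and $U'_j$ over a common $D(f)$. There both coordinate rings are $R_f[U_i,U'_j]$, so the morphism is birational. Its source is normal, as an invariant ring of a normal domain is normal. Hence it is the normalization. If $S$ is of finite type over $K$, then so is $B^{\rho\times\sigma}$ by Noether's finiteness theorem \cite[Theorem 1.3.1]{benson}, and the integral morphism is finite.

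The operations of the vector bundle $Y\times\A_\rho$ are equivariant, so they pass to the quotients. The addition gives a morphism $Z_{\rho\times\rho}\to Z_\rho$. Since the $U_i$ are linear forms, the induced operations restrict over $D(f)$ to those of the trivial bundle $\Spec R_f[U_1,\ldots,U_m]$.
\end{proof}

\section{Correspondence}
\label{correspondencesection}

\begin{Lemma}
\label{lifting}
Let $S$ be normal. Every $R$-algebra homomorphism $\varphi:B^\sigma\to B^\rho$ extends uniquely to an $S$-algebra homomorphism $S[V_\sigma]\to S[V_\rho]$, and the extension is equivariant.
\end{Lemma}

\begin{proof}
Let $L$ be the quotient field of $S$. By Theorem \ref{pullback} at the generic point, $L\otimes_RB^\rho=L[V_\rho]$. The integral closure of $B^\rho$ in this ring is $S[V_\rho]$, and the same holds for $\sigma$. The equivariant homomorphism $\Id_L\otimes\varphi$ preserves integral equations, so it maps $S[V_\sigma]$ into $S[V_\rho]$. Any other extension also localizes to $\Id_L\otimes\varphi$.
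\end{proof}

\begin{Theorem}
\label{correspondence}
Let $S$ be normal and suppose that $G$ fixes a $K$-point of $Y$. For representations $\rho$ and $\sigma$, the following are equivalent.
\begin{enumerate}
\item $\rho$ and $\sigma$ are isomorphic.
\item $Y\times\A_\rho$ and $Y\times\A_\sigma$ are equivariantly isomorphic as vector bundles over $Y$.
\item $Z_\rho$ and $Z_\sigma$ are linearly isomorphic over $X$.
\item $Z_\rho$ and $Z_\sigma$ are isomorphic as schemes over $X$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are trivial, and (2)$\Rightarrow$(3) follows by taking quotients.

Assume (4). Lemma \ref{lifting}, applied to the isomorphism and to its inverse, gives an equivariant isomorphism $S[V_\sigma]\to S[V_\rho]$ of $S$-algebras. Modulo the maximal ideal of the fixed point, we get an equivariant isomorphism
\[ \theta:K[V_\sigma]\longrightarrow K[V_\rho] . \]
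Let $\theta_1:V_\sigma\to V_\rho$ send $w$ to the degree one component of $\theta(w)$. This map is equivariant because $G$ preserves degrees. Its matrix is the Jacobian matrix at the origin of an isomorphism of affine spaces, and so it is invertible by the chain rule. This proves (1).
\end{proof}

All product actions and all quotient schemes in (B) come by definition from representations. So Theorem \ref{correspondence} proves (B). It applies to every faithful linear action on $Y=\A^d$, since the origin is fixed.

\begin{Remark}
In \cite[Lemma 24.5]{brenner}, an isomorphism of product actions may also cover an equivariant automorphism of $Y$. This gives the same isomorphism classes. Such an automorphism sends a fixed $K$-point to a fixed $K$-point, and the fiber of $Y\times\A_\rho$ over any fixed $K$-point is $\A_\rho$.
\end{Remark}

The last step of the proof, passing to the linear part, is a standard device; compare \cite[Lemma 2.2]{domokos}.

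\section{Irreducibility}
\label{irreduciblesection}

For small linear actions, Brenner shows that the correspondence respects irreducibility \cite[Lemma 25.3]{brenner}, and he asks whether smallness is needed \cite[Question 27.9]{brenner}. For this statement, Lemma \ref{lifting} shows that it is not.

By a \emph{generic bundle} of rank $r$ we mean $\Spec A$, where $A$ is a normal $\N$-graded domain with degree zero part $R$ which becomes a polynomial ring in $r$ variables of degree one after inverting a nonzero element of $R$. Examples are the $Z_\rho$ for $S$ normal, and the normal fiberflat bundles of \cite{brenner}. We call $Z_\rho$ \emph{reducible} if it is, compatibly with the gradings, the normalization of $Z_1\times_XZ_2$ for two generic bundles of positive rank.

\begin{Corollary}
\label{irreducible}
Under the hypotheses of Theorem \ref{correspondence}, $Z_\rho$ is reducible if and only if $\rho$ is a direct sum of two nonzero representations.
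\end{Corollary}

\begin{proof}
A direct sum gives a reducible $Z_\rho$ by Corollary \ref{modulestructure}. Conversely, let $B^\rho$ be the normalization of $A_1\otimes_RA_2$, with ranks $r_1,r_2>0$. For a suitable $0\neq f\in R$, we have $B^\rho_f=(A_1\otimes_RA_2)_f$. Killing the positive part of $A_2$ defines a graded idempotent endomorphism of $B^\rho_f$ with image $(A_1)_f$. It sends $B^\rho$ to elements integral over $A_1$, hence into $A_1\subseteq B^\rho$.

By Lemma \ref{lifting} and its proof, we obtain an equivariant graded idempotent endomorphism of $S[V]$. In degree one it is an idempotent matrix over $S$ of generic rank $r_1$. The rank of an idempotent matrix is constant on the connected scheme $Y$. Its value at the fixed point is therefore an equivariant projection of $V$ of rank $r_1$, and $0<r_1<m$.
\end{proof}

In the nonmodular case, Maschke's theorem then shows that $Z_\rho$ is irreducible in this sense exactly when $\rho$ is irreducible, for every $\rho\neq0$.

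\section{Questions}
\label{questionssection}

Brenner asks how far the hypotheses on $Y$ can be relaxed \cite[Question 27.1]{brenner}. It is not enough that $Y$ is integral with a unique fixed point.

\begin{Example}
Suppose that $K$ contains a primitive third root of unity $\zeta$, and let a generator of $G=\Z/(3)$ act by $x\mapsto\zeta x$ on
\[ S=K+(x^3-1)K[x,x^{-1}] . \]
The curve $Y$ is the punctured line with one orbit glued to a point, and this point is the only fixed point. We have $R=K[x^3,x^{-3}]$ and
\[ S=R\oplus(x^3-1)xR\oplus(x^3-1)x^2R . \]
For $\ell=1,2$, let the generator act by $W\mapsto\zeta^\ell W$, and put $U=x^{-\ell}W$. In both cases the invariant algebra is
\[ R[U^3]+(x^3-1)R[U] . \]
So the two nontrivial characters have isomorphic quotient schemes over $X$.
\end{Example}

\begin{Question}
For which nonnormal domains $S$ with a fixed $K$-point does the $X$-scheme $Z_\rho$ still determine $\rho$?
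\end{Question}

\begin{thebibliography}{99}

\bibitem{benson}
D.~J. Benson, \emph{Polynomial invariants of finite groups}, London Math. Soc. Lecture Note Ser. 190, Cambridge University Press, 1993.

\bibitem{neron}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem{brenner}
H.~Brenner, \emph{Module schemes in invariant theory}, arXiv:2404.10592, 2024.

\bibitem{chr}
S.~U. Chase, D.~K. Harrison and A.~Rosenberg, \emph{Galois theory and Galois cohomology of commutative rings}, Mem. Amer. Math. Soc. 52 (1965), 15--33.

\bibitem{conrad}
K.~Conrad, \emph{Galois descent}, expository notes.

\bibitem{domokos}
M.~Domokos, \emph{Covariants and the no-name lemma}, arXiv:0803.1327, 2008.

\bibitem{endomiyata}
S.~Endo and T.~Miyata, \emph{Invariants of finite abelian groups}, J. Math. Soc. Japan 25 (1973), 7--26.

\bibitem{leuschkewiegand}
G.~J. Leuschke and R.~Wiegand, \emph{Cohen-Macaulay representations}, Math. Surveys Monogr. 181, Amer. Math. Soc., 2012.

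\bibitem{GIT}
D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{noether}
E.~Noether, \emph{Der Endlichkeitssatz der Invarianten endlicher Gruppen}, Math. Ann. 77 (1916), 89--92.

\bibitem{speiser}
A.~Speiser, \emph{Zahlentheoretische S\"atze aus der Gruppentheorie}, Math. Z. 5 (1919), 1--6.

\bibitem{stacks}
The Stacks Project Authors, \emph{The Stacks Project}, chapter ``More on Algebra'', section ``Group actions and integral closure''.

\end{thebibliography}

\end{document}
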